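\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\brody}{\mathcal{B}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\widim}{\operatorname{Widim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cut}[1]{\langle #1\rangle}

\begin{document}

\title[Brody curves and embeddings of minimal systems]
{Brody curves, line bundles, and embeddings of minimal dynamical systems}
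\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which free minimal actions of the plane occur as systems of Brody curves.
Such an action embeds in the space of Brody curves of some projective space if and only if
its mean dimension is finite and it carries a line bundle whose degree lies strictly between
$0$ and $1$ for every invariant probability measure.
For a fixed target $\CP^N$, an equivariant family of curves can be approximated by embeddings
as soon as the mean dimension is less than $N+1$ times the energy density.
The constant $N+1$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gromov} introduced mean dimension in order to measure infinite dimensional spaces of
holomorphic maps. Lindenstrauss and Weiss \cite{LW} then found that it obstructs the embedding of one
dynamical system in another. For linear targets the resulting embedding problem is well understood.
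Lindenstrauss \cite{L} embedded every minimal $\Z$-action of mean dimension less than $D/36$ in the shift on
$([0,1]^D)^{\Z}$. Gutman and Tsukamoto \cite{GT} reached the constant $D/2$, and Gutman, Qiao and
Tsukamoto \cite{GQT} did the same for free minimal $\Z^k$-actions. This constant is optimal \cite{LT,JPQ}.
For flows and band-limited functions, see \cite{GJ}.

This paper treats the embedding problem for Gromov's basic nonlinear example, the space of Brody curves.
Its mean dimension has been studied in detail \cite{T-def,MT-Brody,T-Brody,rational}, but as far as we know
there has been no criterion for a given system to occur in it.
We find one for free minimal systems. Mean dimension turns out to be one of two obstructions.
The other is cohomological.

For a holomorphic map $f=[f_0:\dots:f_N]:\C\to\CP^N$ we set
\[ |df|^2:=\frac{1}{4\pi}\Delta\log\left(|f_0|^2+\dots+|f_N|^2\right),\qquad \Delta=\partial_1^2+\partial_2^2 .\]
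We call $f$ a Brody curve if $|df|\leq 1$ (cf.\ \cite{Brody}).
The Brody curves form a compact space $\brody^N$ in the compact-open topology,
and $\C$ acts on it by translation. Its mean dimension is finite \cite{Gromov}.

Throughout the paper $(X,d)$ is a compact metric space with a continuous action $(x,z)\mapsto x+z$ of $\C$.
We assume that the action is \emph{free} and \emph{minimal}: all stabilizers are trivial and all orbits are dense.
The space $X$ may be infinite dimensional. An embedding means an equivariant continuous injection.
A complex line bundle $L$ over $X$ has a degree $\deg_\mu L\in\R$ with respect to each invariant probability
measure $\mu$. It is the average of the first Chern class per unit area of orbit
(Section \ref{subsec: degree}). Our first result is the following criterion.

\begin{theorem}\label{thm: criterion}
The system $X$ embeds in $\brody^N$ for some $N$ if and only if the following two conditions hold.

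\noindent (i) $\mdim X<\infty$.

\noindent (ii) There is a complex line bundle $L$ over $X$ such that $0<\deg_\mu L<1$ for every invariant
probability measure $\mu$.
\end{theorem}

Next we fix $N$. We call a continuous map $F:X\to\CP^N$ \emph{holomorphic} if
$F_x(z):=F(x+z)$ is holomorphic for every $x$. This is the same thing as an equivariant continuous family of
entire curves. We call $F$ \emph{separating} if $x\mapsto F_x$ is injective. Set
\[ e_F(x):=|dF_x|^2(0),\qquad \delta(F):=\min_\mu\int_X e_F\,d\mu, \]
where $\mu$ runs over the invariant probability measures.
By Cauchy's estimate, $e_F$ is continuous and depends continuously on $F$ in the uniform topology.
The embeddings of $X$ in $\brody^N$ are exactly the separating holomorphic maps with $e_F\leq 1$.
Our second result is a sharp general position theorem.

\begin{theorem}\label{thm: approximation}
Let $F:X\to\CP^N$ be holomorphic. If
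\begin{equation}\label{eq: hypothesis}
 \mdim X<(N+1)\,\delta(F),
\end{equation}
then $F$ is a uniform limit of separating holomorphic maps $X\to \CP^N$.
For every $N\geq 1$, this statement becomes false if $N+1$ is replaced by a larger constant.
\end{theorem}

The number $2(N+1)\delta(F)$ is the expected real dimension, per unit area, of the space of deformations of
the curves $F_x$ (cf.\ \cite{T-def,MT-Brody}).
So (\ref{eq: hypothesis}) is the analogue of the condition $\mdim X<D/2$ above.

\begin{corollary}\label{cor: Lipschitz}
Fix $N\geq 1$. The system $X$ embeds in the space of holomorphic maps $\C\to\CP^N$ with bounded $|df|$
if and only if $\mdim X<\infty$ and there is a non-constant holomorphic map $X\to\CP^N$.
\end{corollary}

\begin{example}
Condition (ii) holds if $X$ factors onto a torus $\C/\Gamma$ of area greater than one.
It can fail for a smooth action on a closed manifold.
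Let $\Gamma\subset SL_2(\C)$ be a torsion-free cocompact lattice with $b_1(\Gamma)=0$.
The upper unipotent group acts freely on $X=\Gamma\backslash SL_2(\C)$, and the action is minimal \cite{Veech}.
Since $H^2(X;\R)=0$, all degrees vanish.
So $X$ has mean dimension zero and embeds in no $\brody^N$.
\end{example}

\begin{remark}
On the geometric side, the closest earlier work concerns meromorphic functions and projective embeddings of
compact laminations. It is due to Ghys \cite{Ghys}, Gromov \cite{Gromov}, Ohsawa--Sibony \cite{OS} and
Deroin \cite{Deroin}. The role of positive line bundles and of homological obstructions is known from
these papers. An embedding of $X$ in $\CP^N$ itself forces $X$ to be finite dimensional.
Here only the entire curves have to be distinct, and we also prescribe their Lipschitz constant.
We do not determine the least $N$ in Theorem \ref{thm: criterion}.
\end{remark}

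We borrow several ideas. The Baire category scheme with polyhedral approximation on large blocks is
Lindenstrauss's \cite{L}. Voronoi tilings with weighted centres, and the estimate of their boundaries, come from
\cite{GLT,GQT}. The idea that the perturbed signal should record the tiling comes from \cite{GT}.
In the proof of Theorem \ref{thm: criterion} we use peak sections, as in \cite{Tian}, and an $L^\infty$-estimate
of the kind proved by Matsuo and Tsukamoto \cite[Appendix A]{MT-ASD}.
What we add is an explicit deformation of the zero divisors that has the full expected dimension,
a way of recording the tiling in these divisors, and a use of Jensen's formula to recover the information
lost along the boundaries of the tiles.

\textbf{Organization of the paper:}
Section \ref{sec: preliminaries} collects basic facts, and Section \ref{sec: outline} outlines the proofs.
Sections \ref{sec: deformation} and \ref{sec: markers} prepare for the approximation statement of
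Theorem \ref{thm: approximation}, which is proved in Section \ref{sec: approximation}.
Section \ref{sec: optimality} proves the optimality of the constant.
Theorem \ref{thm: criterion} is proved in Section \ref{sec: criterion}, using an estimate from
Appendix \ref{appendix}.

\section{Mean dimension, degrees and divisors}\label{sec: preliminaries}

We write $\D_\rho$ for the closed disc of radius $\rho$, and $Q_a$ for the closed axis-parallel square of side $a$,
both centred at $0$. We set $\cut{s}:=\min(1,\max(0,s))$.
The lower and upper densities of a measure on $\C$ are the lower and upper limits, as $\rho\to\infty$, of the mass of
$\D_\rho$ divided by $\pi\rho^2$. We apply this to divisors, to discrete sets, and to the area of measurable sets.

\subsection{Review of mean dimension}
For bounded $\Omega\subset\C$ set $d_\Omega(x,y):=\sup_{z\in\Omega}d(x+z,y+z)$.
Let $\widim_\varepsilon(X,d_\Omega)$ be the least dimension of a finite polyhedron $\Pi$ that admits a continuous
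map $X\to\Pi$ whose fibres have $d_\Omega$-diameter at most $\varepsilon$. Then (\cite{Gromov,LW})
\[ \mdim X:=\sup_{\varepsilon>0}\ \lim_{\ell\to\infty}\frac{\widim_\varepsilon(X,d_{Q_\ell})}{\ell^2}.\]
By uniform continuity this equals the mean dimension of the action of the subgroup $\Z^2=\Z[i]$.
We need the following standard lemma, in which $\R^J$ has the maximum norm.

\begin{lemma}\label{lemma: general position}
Let $\pi:X\to\Pi$ be a continuous map to a finite polyhedron. Let $\Phi:X\to\R^J$ be continuous, with
$|\Phi(x)-\Phi(y)|<\eta$ whenever $\pi(x)=\pi(y)$.
Then there is a piecewise linear map $G:\Pi\to\R^J$ such that $|G\circ\pi-\Phi|<2\eta$, and such that any
$2\dim\Pi+1$ coordinates of $G$ separate the points of $\Pi$.
\end{lemma}

\begin{proof}
By compactness we can subdivide $\Pi$ so that $\Phi$ oscillates by less than $\eta$ on the preimage of each
open star. Send each vertex to a value of $\Phi$ on this preimage (or to $0$ if it is empty), and extend linearly.
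Then move the images of the vertices slightly, so that any $2\dim\Pi+2$ or fewer of them are affinely independent
after projection to any $2\dim\Pi+1$ coordinates.
\end{proof}

\subsection{Degree of a line bundle}\label{subsec: degree}
A function on $X$ is \emph{smooth} if all its derivatives along the orbits exist and are continuous on $X$.
Convolution along the orbits shows that smooth functions are dense in $C(X)$.
Hence every line bundle $L$ is isomorphic to the image of a smooth family of orthogonal projections.
So it has a Hermitian metric and a unitary connection $\nabla=(\nabla_1,\nabla_2)$ along the orbits.
We define the curvature $B:X\to\R$ and the degree by
\[ [\nabla_1,\nabla_2]=-2\pi iB,\qquad \deg_\mu L:=\int_X B\,d\mu .\]
Continuous isomorphisms can be smoothed. A change of connection adds to $B$ a term
$\partial_1b_1+\partial_2b_2$, whose integral vanishes because $\mu$ is invariant.
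So the degree depends only on the isomorphism class of $L$.
If $F$ is holomorphic, then $F^*\mathcal{O}(1)$ has curvature $e_F$.

\subsection{Divisors}\label{subsec: divisors}
From here to the end of Section \ref{sec: approximation} we fix a holomorphic map $F:X\to\CP^N$ satisfying
(\ref{eq: hypothesis}). Let $H$ be the Banach space of continuous sections of $F^*\mathcal{O}(1)$ that are holomorphic
along the orbits, with the supremum norm.
By minimality, a non-zero $\sigma\in H$ does not vanish identically on any orbit.
Let $Z_\sigma(x)$ be the zero divisor of $z\mapsto\sigma(x+z)$.
We regard divisors as measures on $\C$, with the topology defined by test functions in $C_c(\C)$.

\begin{lemma}\label{lemma: divisors}
Let $\sigma\in H$ be non-zero.

\noindent (i) There is an open ball $V\subset H$ around $\sigma$ with the following property.
For every $\xi\in C_c(\C)$ the function $\int\xi\,dZ_{\sigma'}(x)$ is continuous on $V\times X$, and it is uniformly
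continuous in $\sigma'\in V$, uniformly with respect to $x$.
In particular, $Z_\sigma(x)$ has a bounded number of points in each unit disc.

\noindent (ii) As $a\to\infty$, the interior of $Q_a$ contains at least $(\delta(F)-o(1))a^2$ points of $Z_\sigma(x)$,
uniformly in $x$.
\end{lemma}

\begin{proof}
(i) By compactness there is $c>0$ with $\sup_{z\in\D_1}|\sigma(x+z)|\geq 2c$ for all $x$.
Let $V$ be the ball of radius $c$. Suppose that $\sigma_k,\sigma_k'\in V$, $\|\sigma_k-\sigma_k'\|\to0$ and $x_k\to x$.
By Montel's theorem, subsequences of $\sigma_k(x_k+\cdot)$ and $\sigma_k'(x_k+\cdot)$ converge locally uniformly to one
non-zero holomorphic section over the orbit of $x$. Both assertions follow from Hurwitz's theorem.

(ii) The Poincar\'e--Lelong formula gives
\[ Z_\sigma(x)=e_F(x+\cdot)+\frac{1}{2\pi}\Delta\log|\sigma(x+\cdot)|. \]
The map $x\mapsto\log|\sigma(x+\cdot)|\in L^1_{loc}$ is continuous, so its $L^1$-norms over unit discs are bounded.
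Pair the formula with a cut-off function that is supported in the interior of $Q_a$, equals $1$ on $Q_{a-2}$, and has
bounded Laplacian. The last term contributes $O(a)$.
The average of $e_F(x+\cdot)$ over $Q_{a-2}$ is at least $\delta(F)-o(1)$ uniformly in $x$, because every weak limit of
such averaging measures is invariant.
\end{proof}

Let $\mathcal{T}$ be the open dense set of $t=(t_0,\dots,t_N)\in H^{N+1}$ with all $t_j\neq0$.
We write $Z_t(x):=(Z_{t_0}(x),\dots,Z_{t_N}(x))$.

\section{Outline of the proofs of the main theorems}\label{sec: outline}

If the components of $t\in\mathcal T$ have no common zero, then the curve
$[t_0:\dots:t_N]_x$ determines $Z_t(x)$.
So for Theorem \ref{thm: approximation} it is enough to make $x\mapsto Z_t(x)$ injective.
Each of the $N+1$ divisors has at least $\delta(F)$ points per unit area.
We move these points by multiplying $t_j$ by rational functions of the form $1+O(z^{-3})$.
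Infinite products of such functions converge, and this gives nearly $2(N+1)\delta(F)$ free real parameters per unit area.

We divide each orbit into large tiles around certain marker points, and divide the tiles into square blocks of side $\ell$.
The part of an orbit lying over a block is described, up to a small error, by a point of a polyhedron of dimension about
$\ell^2\mdim X$. By (\ref{eq: hypothesis}) there is room to write this point into the divisors.

Two difficulties remain. First, the position of the blocks must be readable from the perturbed divisors.
A preliminary perturbation produces a pattern of zeros that occurs nowhere, and we insert this pattern at the markers.
Second, the blocks do not cover the boundaries of the tiles.
We store the missing information in the principal parts of a meromorphic function with very sparse poles, and we add
one value of this function to the data of each block. By Jensen's formula these values determine the function.

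For Theorem \ref{thm: criterion} it then suffices to find one holomorphic map $F$ with $e_F<1$ and $\delta(F)>0$, since we
may enlarge $N$. We give $L$ a connection whose curvature $B$ varies slowly and lies in $(0,1)$.
Gaussian peak sections define an almost holomorphic map from each orbit to an infinite dimensional projective space, with
energy density close to $B$. Freeness lets us replace this space by a finite dimensional one, and an $L^\infty$-estimate
corrects the map to a holomorphic one.

\section{Deformation of divisors}\label{sec: deformation}

\subsection{Infinite products}
Let $\sigma$ be a bounded holomorphic section over one orbit, and let $S\subset\C$ be a closed square or disc.
A \emph{modification of $\sigma$ on $S$ of size $\eta$} is a rational function $R$, with all its zeros and poles in the
interior of $S$, such that $\sigma R$ is holomorphic and
\[ |\sigma(R-1)|\leq\eta\ \text{ on }S,\qquad
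   |R(z)-1|\leq\frac{\eta}{(1+\dist(z,S))^3}\ \text{ outside the interior of }S. \]

\begin{lemma}\label{lemma: product}
Let $S_i$ be translates of $S$ with disjoint interiors, and let $R_i$ be a modification of $\sigma$ on $S_i$ of size
$\eta\leq1$. Then $\sigma':=\sigma\prod_iR_i$ converges locally uniformly to a holomorphic section with divisor
$\dv\sigma+\sum_i\dv R_i$, and $|\sigma'-\sigma|\leq C\eta$.
Outside the interiors of the $S_i$ we have $|\sigma'|\leq C|\sigma|$.
The constant $C$ depends only on $S$ and on an upper bound for $|\sigma|$.
\end{lemma}

\begin{proof}
The sum $\sum_i(1+\dist(z,S_i))^{-3}$ is bounded in terms of $S$, and its tails are uniformly small.
At a point in the interior of $S_i$, write the product as $(\sigma R_i)\prod_{k\neq i}R_k$. All the assertions follow.
\end{proof}

\subsection{Moments}\label{subsec: moments}
Fix $\delta'<\delta(F)$ with $\mdim X<(N+1)\delta'$, and let $t\in\mathcal T$.
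By Lemma \ref{lemma: divisors} (ii) there are $a\geq5$ and an integer $m>\delta'a^2$ such that
\begin{equation}\label{eq: enough zeros}
 \text{every $Z_{t_j}(x)$ has at least $m+2$ points in the interior of $Q_{a-4}$.}
\end{equation}
Since $X$ is compact, (\ref{eq: enough zeros}) persists under small changes of $t$.
We call the translates of $Q_a$ \emph{cells}.
Fix a smooth function $\chi$ that equals $1$ on $Q_{a-2}$ and is supported in the interior of $Q_a$.
The \emph{moments} of a divisor $Z$ are
\[ \Lambda(Z):=\left(\int\chi(z)z^k\,dZ(z)\right)_{3\leq k\leq m+2}\in\C^m .\]
Its moments in any other cell are defined by translation.
We apply $\Lambda$ to tuples of divisors componentwise.

\begin{lemma}\label{lemma: moments}
There are $C,\eta_0>0$, depending only on $t,a,m$, with the following property.
For $0\leq j\leq N$, $x\in X$ and $v\in\C^m$ with $|v|\leq\eta_0$, there is a modification $R=R_j(x,v;\cdot)$ of
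$t_j(x+\cdot)$ on $Q_a$, of size $C|v|$, such that
\[ \Lambda\left(Z_{t_j}(x)+\dv R\right)=\Lambda\left(Z_{t_j}(x)\right)+v .\]
The product $t_j(x+z)R_j(x,v;z)$ is continuous in $(x,v,z)$, and so is $R_j$ for $z\notin Q_{a-3}$.
\end{lemma}

\begin{proof}
Given a point of $X$, choose a square in the interior of $Q_{a-4}$ that contains at least $m+2$ of the corresponding zeros
of $t_j$ and has none on its boundary. For $x$ near this point, the zeros in the square are the roots of a monic polynomial
$P_x$ of constant degree at least $m+2$, which depends continuously on $x$. For $3\leq k\leq m+2$ put
\[ r_k(x,z):=\frac{[z^{-k}P_x(z)]_+}{P_x(z)}=z^{-k}+O(z^{-m-3})\qquad(z\to\infty), \]
where $[\,\cdot\,]_+$ is the polynomial part. Then $t_j(x+z)r_k(x,z)$ is holomorphic in $z$ and jointly continuous.
These properties are preserved by convex combinations, so a partition of unity gives such functions $r_k$ for all $x\in X$.
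Their poles lie in $Q_{a-4}$. By compactness, $|t_jr_k|\leq C$ on $Q_a$, and $|r_k|\leq C|z|^{-3}$ outside $Q_{a-3}$.

Define $c_k(v)$ by
\[ \exp\left(-\sum_{k=3}^{m+2}\frac{v_k}{k}z^{-k}\right)=1+\sum_{k=3}^{m+2}c_k(v)z^{-k}+O(z^{-m-3}), \]
and set $R:=1+\sum_kc_k(v)r_k$. For small $v$ all the zeros $\alpha_i$ and poles $\beta_i$ of $R$ lie in $Q_{a-3}$, where
$\chi=1$. Near infinity,
\[ \log R=-\sum_{k\geq1}\frac{\sum_i\alpha_i^k-\sum_i\beta_i^k}{k}\,z^{-k}. \]
Hence $\sum_i\alpha_i^k-\sum_i\beta_i^k=v_k$ for $3\leq k\leq m+2$.
\end{proof}

For an integer $n\geq1$ set $\ell:=na$. We call the translates of $Q_\ell$ \emph{blocks}.
Let $I$ be the set of centres of the $n^2$ cells that make up $Q_\ell$, and set
\[ \Phi_t(x):=\left(\Lambda(Z_t(x+c))\right)_{c\in I}\in\R^{2(N+1)mn^2}. \]

\begin{lemma}\label{lemma: block data}
Let $\eta,\varepsilon,C_*>0$. For all large $n$ there are a finite polyhedron $\Pi$ and a continuous map $\pi:X\to\Pi$ with
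\[ \dim\Pi<(N+1)mn^2-C_*, \]
such that $\pi(x)=\pi(y)$ implies $d_{Q_\ell}(x,y)<\varepsilon$ and $|\Phi_t(x)-\Phi_t(y)|<\eta$.
\end{lemma}

\begin{proof}
Choose $0<\varepsilon'<\varepsilon$ so that $d(x,y)\leq\varepsilon'$ implies $|\Lambda(Z_t(x))-\Lambda(Z_t(y))|<\eta$.
For large $n$ we have $\widim_{\varepsilon'}(X,d_{Q_\ell})\leq(N+1)\delta'a^2n^2$, and $\delta'a^2<m$.
\end{proof}

\section{Markers and blocks}\label{sec: markers}

\subsection{A cross-section}\label{subsec: cross-section}
Choose $x_0\in X$ with $t_0(x_0)=0$. Let $\nu$ be the multiplicity of $0$ in $Z_{t_0}(x_0)$, and choose $0<r<1$ so that this
divisor has no other point in $\D_{4r}$.
Let $W$ be the open set of those $x$ for which $Z_{t_0}(x)$ has exactly $\nu$ points in $\D_{4r}$, all of them in the interior
of $\D_r$. Let $b(x)$ be their barycentre. It is continuous on $W$, and
\begin{equation}\label{eq: barycentre}
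 b(x+z)=b(x)-z\qquad(x,\,x+z\in W,\ |z|\leq r).
\end{equation}
Set $\Sigma:=\{x\in W\mid b(x)=0\}$. If $x$ is close to a point of $\Sigma$, then $b(x)$ is small and $x+b(x)\in\Sigma$.

Let $U\subset W$ be an open neighbourhood of $x_0$. We call $p\in\C$ a \emph{hit} of $x$ if $x+p\in\Sigma\cap U$.
Hits have the following properties.

\noindent (H1) Given $M>1$, distinct hits are more than $M$ apart if $U$ is small enough.
Indeed, by freeness, two hits at distance at most $M$ are then at distance at most $r$, and they coincide by (\ref{eq: barycentre}).

\noindent (H2) If $x_k\to x$, then every hit of $x$ is a limit of hits of $x_k$.

\noindent (H3) For every neighbourhood $U'$ of $x_0$ there is $\rho$ such that, for every $x$, every disc of radius $\rho$
contains a hit $p$ with $x+p\in U'$. This follows from minimality.

We shall use Lemma \ref{lemma: product} in the following way. Let $\sigma\in H$.
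Suppose that a fixed finite number of modifications of $\sigma(x+\cdot)$ is attached to each $x\in\Sigma\cap U$.
Suppose that they depend continuously on $x$ and are equal to $1$ outside a compact subset of $\Sigma\cap U$.
Along each orbit, translate them to all the hits. If the non-trivial ones satisfy the hypothesis of
Lemma \ref{lemma: product}, then their product with $\sigma$ is again an element of $H$.
It is well defined because the construction commutes with translations.
It is continuous by (H1), (H2) and the uniform convergence of the product.

\subsection{Tiles}\label{subsec: tiles}
Let $U$ satisfy (H1) for a number $M$. A \emph{weight} is a compactly supported continuous function
$w:\Sigma\cap U\to[0,1]$ that equals $1$ near $x_0$.
A \emph{marker} of $x$ is a hit $p$ with $w_p:=w(x+p)>0$. For a marker $p$ set
\[ g_p(z):=\inf_{q\neq p}\frac{\left(|z-q|^2+1/w_q\right)-\left(|z-p|^2+1/w_p\right)}{2|p-q|}, \]
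where $q$ runs over the other markers of $x$. The function $g_p$ is $1$-Lipschitz.
The tiles $\{g_p\geq0\}$ cover $\C$, and the sets $\{g_p>0\}$ are disjoint.
By (H3), on the tile of $p$ both $|z-p|$ and $1/w_p$ are bounded independently of $x$.

The terms in the infimum tend to $+\infty$ when $|q|\to\infty$ or $w_q\to0$.
So, by (H2), $g_p(z)$ is a continuous function of $(x+p,z-p)$.
Hence the formula $g(x+z):=\max_pg_p(z)$ defines a continuous function $g:X\to[0,\infty)$, which is $1$-Lipschitz along the orbits.

\begin{lemma}\label{lemma: tiles}
Let $0<\kappa<M/2$. For every $x$ the set $\{z\mid g(x+z)\geq\kappa\}$ has lower density at least $1-4\kappa/M$.
It meets every disc of a certain radius independent of $x$.
\end{lemma}

\begin{proof}
Set $\theta:=1-2\kappa/M$. Let $T_p$ be the set of $z$ at which $p$ minimizes $|z-p|^2+1/(\theta w_p)$ among the markers.
These sets cover $\C$, and by (H3) each $T_p$ lies within a bounded distance of $p$.
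Let $z\in T_p$ and $z':=p+\theta(z-p)$. Since $|z-q|^2-|z-p|^2$ is an affine function of $z$,
\[ |z'-q|^2-|z'-p|^2+\frac1{w_q}-\frac1{w_p}\geq(1-\theta)|p-q|^2 .\]
Thus $g_p(z')\geq(1-\theta)M/2=\kappa$.
The contracted sets $p+\theta(T_p-p)$ are therefore disjoint and lie in the set in question.
Their union has lower density at least $\theta^2\geq1-4\kappa/M$. Finally, $|z'-z|$ is bounded.
\end{proof}

\subsection{Writing on blocks}\label{subsec: writing}
Let $\Theta=(\Theta_c)_{c\in I}:X\to\R^{2(N+1)mn^2}$ be continuous with $|\Theta-\Phi_t|<2\eta$, where $\eta$ is small in terms
of $t,a,m$. Let $\lambda:X\to[0,1]$ be continuous.
For each marker $p$ of $x$ consider the blocks with centres $o\in p+\ell\Z[i]$.
To the cell with centre $o+c$, $c\in I$, we attach the vector
\[ v=(v_0,\dots,v_N):=\cut{g_p(o)-\ell}\,\lambda(x+o+c)\left(\Theta_c(x+o)-\Lambda(Z_t(x+o+c))\right) \]
and the factors $R_j(x+o+c,v_j;z-o-c)$ of Lemma \ref{lemma: moments}. We call these the \emph{cell factors}.

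If $g_p(o)>\ell$, then the block lies in $\{g_p>0\}$.
So the cells with non-trivial factors have disjoint interiors.
By Section \ref{subsec: cross-section}, multiplying $t$ by the cell factors gives an element of $H^{N+1}$ within $C\eta$ of $t$.
It is important that $C$ depends only on $t,a,m$, and not on $n$ or on the markers.

We call the block \emph{full} if $g_p(o)\geq\ell+1$. We have the following.

\noindent (W1) If the block with centre $o$ is full and $\lambda(x+o+c)=1$, then the new divisors have moments
$\Theta_c(x+o)$ in the cell with centre $o+c$.

\noindent (W2) If $g(x+z)\geq3\ell$, then $z$ lies in a full block.

\section{Proof of the approximation theorem}\label{sec: approximation}

For $\varepsilon>0$ let $\mathcal T_\varepsilon$ be the set of $t\in\mathcal T$ such that $Z_t(x)=Z_t(y)$ implies
$d(x,y)<\varepsilon$. It is open by Lemma \ref{lemma: divisors} (i) and the compactness of $X$.

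\begin{proposition}\label{prop: density}
The set $\mathcal T_\varepsilon$ is dense in $\mathcal T$.
\end{proposition}

This implies the first assertion of Theorem \ref{thm: approximation}.
Indeed, let $s\in H^{N+1}$ be the tuple of coordinate sections of $F$, so that $\sum_j|s_j|^2=1$.
By Baire's theorem there are $t\in\bigcap_k\mathcal T_{1/k}$ arbitrarily close to $s$.
Their components have no common zero. The maps $[t_0:\dots:t_N]$ are holomorphic, separating, and close to $F$.

To prove the proposition we fix $\varepsilon$ and $t\in\mathcal T$, and choose $a,m$ as in Section \ref{subsec: moments}.
We make three perturbations of $t$, each of which can be taken as small as we wish.

\subsection{A pattern that does not occur}
Let $\eta>0$ be small. Take $n$ and $\pi:X\to\Pi$ from Lemma \ref{lemma: block data} with $C_*=2$, and take $G$ from
Lemma \ref{lemma: general position} with $\Phi=\Phi_t$. Choose any weight with $M>6\ell$.
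Multiply $t$ by the cell factors for $\Theta=G\circ\pi$ and $\lambda=1$.
We call the result $t$ again. It still satisfies (\ref{eq: enough zeros}).
By (W1), (W2) and Lemma \ref{lemma: tiles}, there is $\rho_1$ such that
\begin{equation}\label{eq: thin}
 \begin{array}{c}\text{for every $x$, every disc of radius $\rho_1$ contains}\\
 \text{a block $o+Q_\ell$ with $\Phi_t(x+o)\in G(\Pi)$.}\end{array}
\end{equation}

From now on $x_0$, $r$, $\nu$, $\Sigma$ and the functions $R_j$ refer to this new $t$.
Choose a closed disc $S$ of radius greater than $\rho_1$, disjoint from $\D_{4r}$, whose boundary contains no point of $Z_t(x_0)$.
For $x$ near $x_0$ let $P_{j,x}$ be the monic polynomial whose roots are the points of $Z_{t_j}(x)$ in $S$.
Its degree is constant and at least $3$. Set $P_j:=P_{j,x_0}$.
Let $\mathcal A$ be the vector space of tuples $A=(A_0,\dots,A_N)$ of polynomials with $\deg A_j\leq\deg P_j-3$, and set
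\[ Z^A:=\left(Z_{t_j}(x_0)+\dv(1+A_j/P_j)\right)_{0\leq j\leq N}. \]

\begin{lemma}\label{lemma: pattern}
There are arbitrarily small $A\in\mathcal A$ with $Z^A\notin Z_t(X)$.
\end{lemma}

\begin{proof}
Consider the small $A$ for which all the polynomials $P_j+A_j$ have simple roots.
They form an open dense subset of a neighbourhood of $0$.
On this set the roots are local coordinates, subject only to the condition that for each $j$ their sum and the sum of their squares are fixed.

For a block $o+Q_\ell$ in the interior of $S$, let $\Phi(A,o)$ be the list of the moments of $Z^A$ in its cells.
This is a smooth function of $(A,o)$, and we claim that it is a submersion.
By (\ref{eq: enough zeros}), each cell contains $m+2$ distinct roots of $P_j+A_j$ in the concentric square of side $a-3$.
By Vandermonde's determinant, moving these roots changes their first $m+2$ power sums about the centre of the cell in an arbitrary direction.
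In particular we can fix the first two sums and vary the moments freely. This does not affect the other cells, and the claim follows.

The set $G(\Pi)$ is a finite union of simplices of codimension greater than $2$, and $o$ has two real parameters.
So for almost every such $A$ we have $\Phi(A,o)\notin G(\Pi)$ for all $o$. Then $Z^A\notin Z_t(X)$ by (\ref{eq: thin}).
\end{proof}

Fix such a small $A$, and set $E:=Z^A$. The objects $\eta,n,\ell,\pi,\Pi,G$ and the weight have served their purpose.
We shall choose new ones below.

\subsection{Inserting the pattern}
Let $U$ be a small open neighbourhood of $x_0$. Let $\beta:X\to[0,1]$ be continuous with $\supp\beta\subset U$ and $\beta(x_0)=1$.
Define $t'\in H^{N+1}$ by
\[ t_j'(x+z):=t_j(x+z)\prod_{p}\left(1+\beta(x+p)\frac{A_j(z-p)}{P_{j,x+p}(z-p)}\right), \]
where $p$ runs over the hits of $x$. For small $U$ the discs $p+S$ are disjoint, and the factors are modifications on them of size $O(|A|)$.
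So $\|t'-t\|\leq C|A|$, with $C$ independent of $A$, $U$ and $\beta$.
We may assume that $A$ was chosen so small that each $t_j'$ lies in the ball concentric with the ball $V$ of
Lemma \ref{lemma: divisors} (i) for $t_j$ and of half its radius.
We call a hit $p$ of $x$ \emph{active} if $\beta(x+p)>0$.

\begin{lemma}\label{lemma: recognition}
There are neighbourhoods $\mathcal U$ of $E$ and $U_0$ of $x_0$ such that the following holds for every $U\subset U_0$ and every $\beta$.
If $Z_{t'}(y)\in\mathcal U$, then $y$ has an active hit $p$ with $|p|<r$.
\end{lemma}

\begin{proof}
Otherwise there are $U_k$ shrinking to $x_0$, functions $\beta_k$, corresponding sections $t'_k$, and points $y_k$ with
$Z_{t_k'}(y_k)\to E$, such that $y_k$ has no active hit of modulus less than $r$. We may assume that $y_k\to y$.
If the active hits of $y_k$ escape to infinity, then $E=Z_t(y)$, contrary to the choice of $E$.

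So, after passing to a subsequence, there are active hits $p_k\to p\neq0$ with $\beta_k(y_k+p_k)\to\tau\in[0,1]$.
We have $y_k+p_k\to x_0$, and the other hits escape to infinity by (H1).
Hence $Z^A$ is the translate of $Z^{\tau A}$ by $p$.
In particular, $Z_t(x_0)$ agrees with its translate by $p$ outside a compact set.
By minimality there are $z_k\to\infty$ with $x_0+z_k\to x_0$, so $Z_t(x_0)$ is $p$-periodic.

It follows that $1+(A_j/P_j)(z)$ and $1+\tau(A_j/P_j)(z-p)$ have the same divisor.
Both equal $1$ at infinity, so they coincide. Some $A_j$ is non-zero, because $E\neq Z_t(x_0)$.
The poles of $A_j/P_j$ then form a non-empty finite set that is invariant under translation by $p$. This is impossible.
\end{proof}

After shrinking $\mathcal U$ we can write
\[ \mathcal U=\{Z\mid|\Xi(Z)-\Xi(E)|<3\}, \]
where $\Xi(Z)$ is a finite list of integrals of functions in $C_c(\C)$ against the components of $Z$.
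Choose $\rho_2$ so that the interior of $\D_{\rho_2}$ contains the supports of these functions, $S$ and $\D_{4r}$.
The data $\Xi$ and $\rho_2$ do not depend on $U$ or $\beta$.

\subsection{The last perturbation}
We now choose the remaining data, in the following order.

(a) Choose $\eta>0$ small, in terms of the data already fixed. The precise condition is (\ref{eq: robust}) below.

(b) Choose a partition of unity $\psi=(\psi_1,\dots,\psi_J)$ on $X$ such that each $\supp\psi_i$ has $d_{\D_a}$-diameter less than $\varepsilon$.

(c) Set $C_1:=(2\rho_2/a+5)^2$. Take $n$, $\ell=na$ and $\pi:X\to\Pi$ from Lemma \ref{lemma: block data}, with
\begin{equation}\label{eq: count}
 \dim\Pi+2J<(N+1)m(n^2-2C_1).
\end{equation}

(d) Choose $M>100(\ell+\rho_2)$ so large that (\ref{eq: sparse}) below holds.
Choose $U\subset U_0$ satisfying (H1) for this $M$, and choose $\beta$. This determines $t'$.

For $x\in\Sigma\cap U$ set
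\[ w(x):=\cut{2-|\Xi(Z_{t'}(x))-\Xi(E)|}. \]
If $w(x)>0$, then $\beta(x)>0$ by Lemma \ref{lemma: recognition} and (H1).
Also $Z_{t'}(x_0)=E$ on $\D_{\rho_2}$. So $w$ is a weight, and all its markers are active hits.
Let $g$ be the corresponding function from Section \ref{subsec: tiles}.

Choose a continuous function $\lambda:X\to[0,1]$ as follows.
It vanishes on the compact set $(\Sigma\cap\supp\beta)+\D_{\rho_2+a}$.
It equals $1$ outside the set of points having a hit of modulus less than $\rho_2+2a$, which is open by (H2).
Then a cell whose centre has $\lambda>0$ does not meet $p+\D_{\rho_2}$ for any active hit $p$.
Moreover, by (H1), each block contains at most $C_1$ cells whose centres have $\lambda\neq1$.

Next we define the data that will account for the boundaries of the tiles. Set $u:=\cut{5\ell-g}$ and
\[ h_x(z):=\int\frac{u(x+\zeta)\,\psi(x+\zeta)}{(\zeta-z)^3}\,dZ_{t_0}(x)(\zeta). \]
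By Lemma \ref{lemma: divisors} (i), this is a meromorphic function of $z$ with values in $\C^J$.
Define $h:X\to\C^J$ by the same formula at $z=0$, with $\zeta^{-3}$ replaced by a continuous function on $\C$ that equals
$\zeta^{-3}$ for $|\zeta|\geq1$. The map $h$ is continuous, and
\begin{equation}\label{eq: samples}
 h(x+o)=h_x(o)\qquad\text{if } g(x+o)\geq6\ell .
\end{equation}

The unit disc around a pole of $h_x$ lies in $\{z\mid g(x+z)<6\ell\}$.
By Lemmas \ref{lemma: divisors} (i) and \ref{lemma: tiles}, the polar divisor of each component of $h_x$ therefore has upper density at most
$C_2\ell/M$, where $C_2$ depends only on $t$. The condition on $M$ in (d) is
\begin{equation}\label{eq: sparse}
 \frac{2C_2\ell}{M}<\frac{1}{\ell^2}\left(1-\frac{28\ell}{M}\right).
\end{equation}

The map $(\pi,h)$ takes values in the product of $\Pi$ with a cube of dimension $2J$.
Apply Lemma \ref{lemma: general position} to this map and to $\Phi_t$, and call the resulting map $G$.
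Let $t''$ be the product of $t'$ with the cell factors of Section \ref{subsec: writing}, for $\Theta=G\circ(\pi,h)$ and the above $w$ and $\lambda$.

The cell factors were built from $t$. However, on each cell with a non-trivial factor, $t_j'$ has the same divisor as $t_j$, and
$|t_j'|\leq C|t_j|$ by Lemma \ref{lemma: product}. So they are also modifications of $t'$ of size $O(\eta)$.
Thus $t''\in H^{N+1}$, property (W1) holds for $t''$, and $\|t''-t'\|\leq C\eta$ with $C$ independent of the choices (a)--(d).
By the uniform continuity in Lemma \ref{lemma: divisors} (i), we can choose $\eta$ in (a) so small that $t''\in\mathcal T$ and
\begin{equation}\label{eq: robust}
 |\Xi(Z_{t''}(x))-\Xi(Z_{t'}(x))|<1\qquad(x\in X).
\end{equation}

\subsection{Conclusion of the construction}
We show that $t''\in\mathcal T_\varepsilon$. Suppose that $Z_{t''}(x)=Z_{t''}(y)$.

\begin{lemma}\label{lemma: same markers}
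The points $x$ and $y$ have the same markers, with the same weights.
\end{lemma}

\begin{proof}
Let $p$ be a marker of $x$. It is active, so $Z_{t''}(x+p)=Z_{t'}(x+p)$ on $\D_{\rho_2}$.
Hence $|\Xi(Z_{t''}(y+p))-\Xi(E)|<2$, and $Z_{t'}(y+p)\in\mathcal U$ by (\ref{eq: robust}).
By Lemma \ref{lemma: recognition}, $y$ has an active hit $p'$ with $|p-p'|<r$.

Neither of the last two perturbations moves a zero within distance $4r$ of an active hit.
So the common divisor $Z_{t''_0}(x)=Z_{t''_0}(y)$ has exactly $\nu$ points in $p+\D_{4r}$, with barycentre $p$.
It also has $\nu$ points in $p'+\D_r$, with barycentre $p'$. These are the same points, so $p=p'$.
Now $Z_{t'}(y+p)=Z_{t''}(y+p)=Z_{t'}(x+p)$ on $\D_{\rho_2}$, and so $w(y+p)=w(x+p)$.
The roles of $x$ and $y$ are symmetric.
\end{proof}

Consequently $g(x+\cdot)=g(y+\cdot)$, and $x$ and $y$ have the same full blocks. Let $o$ be the centre of one of them.
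By (W1), the vectors $\Theta(x+o)$ and $\Theta(y+o)$ agree in at least $2(N+1)m(n^2-2C_1)$ real coordinates.
By (\ref{eq: count}) and the choice of $G$,
\begin{equation}\label{eq: same data}
 \pi(x+o)=\pi(y+o),\qquad h(x+o)=h(y+o).
\end{equation}
If $g(x)\geq3\ell$, then $0$ lies in a full block by (W2), and (\ref{eq: same data}) gives $d(x,y)<\varepsilon$.
For the remaining case we need the next lemma.

\begin{lemma}\label{lemma: Jensen}
$h_x=h_y$.
\end{lemma}

\begin{proof}
Suppose that a component $\varphi$ of $h_x-h_y$ does not vanish identically. We have
\[ \log^+|\varphi(z)|\leq C+3\sum_\zeta\log^+\frac1{|z-\zeta|}, \]
where $\zeta$ runs over the points of $Z_{t_0}(x)$ and $Z_{t_0}(y)$.
On the circle $|z|=\rho\geq 2$ only $O(\rho)$ terms occur, and each has mean $O(1/\rho)$.
So the mean of $\log^+|\varphi|$ over these circles is bounded.
By Jensen's formula, the lower density of the zeros of $\varphi$ is at most the upper density of its poles, which is at most $2C_2\ell/M$.

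On the other hand, by (\ref{eq: samples}) and (\ref{eq: same data}), $\varphi$ vanishes at the centre $o$ of every full block with $g(x+o)\geq6\ell$.
These blocks cover $\{z\mid g(x+z)\geq7\ell\}$.
By Lemma \ref{lemma: tiles}, their centres have lower density at least $(1-28\ell/M)/\ell^2$. This contradicts (\ref{eq: sparse}).
\end{proof}

Suppose that $g(x)<3\ell$. By (\ref{eq: enough zeros}) there is a point $\zeta\in Q_a$ of $Z_{t_0}(x)$, and $u(x+\zeta)=1$.
Comparing the principal parts of $h_x$ and $h_y$ at $\zeta$, we see that $\psi(x+\zeta)$ is a positive multiple of $\psi(y+\zeta)$.
So $x+\zeta$ and $y+\zeta$ lie in the support of the same $\psi_i$. By (b), $d(x,y)<\varepsilon$.
This proves Proposition \ref{prop: density}, and with it the first assertion of Theorem \ref{thm: approximation}.

\begin{proof}[Proof of Corollary \ref{cor: Lipschitz}]
An embedding gives a non-constant holomorphic map $F$. The function $e_F$ is bounded, so after rescaling $\C$ the image lies in $\brody^N$,
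and $\mdim X<\infty$.

Conversely, let $F$ be a non-constant holomorphic map. By minimality $e_F\not\equiv0$, and every invariant measure has full support.
So $\delta(F)>0$. Composing $F$ with $[w_0:\dots:w_N]\mapsto[w_0^k:\dots:w_N^k]$ replaces $F^*\mathcal O(1)$ by its $k$-th power, and so
multiplies $\delta(F)$ by $k$. For large $k$ the first assertion of Theorem \ref{thm: approximation} applies.
\end{proof}

\section{Optimality of the constant}\label{sec: optimality}

We use three published results.
Jin, Park and Qiao \cite{JPQ} construct, for each $D\geq1$, a minimal $\Z^2$-action $Y$ of mean dimension $D/2$ that does not embed in the
shift on $([0,1]^D)^{\Z^2}$.
Gutman, Lindenstrauss and Tsukamoto \cite{GLT} show that a free minimal $\Z^k$-action has a compatible metric whose lower metric mean dimension
equals its mean dimension.
Lindenstrauss and Weiss \cite{LW} show that mean dimension never exceeds lower metric mean dimension.

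Let $k\geq2$, and take $Y$ as above with $D=2(N+1)k+2N$. The action on $Y$ is free.
Indeed, by minimality an element with a fixed point acts trivially, and a non-zero element acting trivially would force the mean dimension to vanish.
Let $X=(Y\times\C)/\Z^2$ be the suspension. It is a free minimal $\C$-system, and $Y$ is the fibre over $0$ of the projection $X\to\C/\Z^2$.

\begin{lemma}
$\mdim X\leq D/2$.
\end{lemma}

\begin{proof}
Give $Y$ the metric from \cite{GLT}, and embed it isometrically in a Banach space.
Cover the torus by finitely many small discs, lift each of them to $\C$, and take a subordinate Lipschitz partition of unity $(\phi_i)$.
Over the $i$-th disc, a point $x\in X$ is uniquely of the form $y_i(x)+z$, with $y_i(x)\in Y$ and $z$ in the lifted disc.
The projection to the torus and the maps $\phi_iy_i$ together embed $X$ in a product of metric spaces. Give $X$ the induced metric.

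Each $y_i$ commutes with $\Z^2$, and on an overlap $y_i$ and $y_j$ differ by a fixed element of $\Z^2$.
So the covering number of $X$ at scale $C\varepsilon$ for the window $[0,n]^2\cap\Z^2$ is at most $C\varepsilon^{-2}$ times the covering number of $Y$
at scale $\varepsilon$ for the window $[-C,n+C]^2\cap\Z^2$.
The lower metric mean dimension of $X$ is therefore at most $D/2$. Now apply \cite{LW}.
\end{proof}

Take an elliptic function $f$ of order $k$ for $\Z^2$ whose poles are simple and avoid $0$ and $\partial Q_1$.
Let $F:X\to\CP^N$ be the composition of the projection to the torus with $[1:f:0:\dots:0]$. Then $\delta(F)=k$, and
\[ \frac{\mdim X}{\delta(F)}\leq N+1+\frac Nk .\]

Suppose that a separating holomorphic map $F'$ is sufficiently close to $F$. For $y\in Y$ write $F'_y=[1:f_1:\dots:f_N]$.
This curve meets the hyperplane at infinity exactly once, and transversally, in a fixed small disc around each pole of $f$.
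Outside these discs the functions $f_j$ are bounded.
Record the $k$ intersection points in $Q_1$, the $Nk$ residues of the $f_j$ at these points, and the $N$ values $f_j(0)$.
This defines a continuous map $Y\to\C^{(N+1)k+N}=\R^D$.

If two points of $Y$ have the same records along their whole $\Z^2$-orbits, then the differences of the corresponding functions $f_j$ are entire,
bounded, and zero at the origin. So the two curves coincide, and hence so do the two points.
Thus $Y$ embeds in $([0,1]^D)^{\Z^2}$, which is a contradiction.
Since $k$ is arbitrary, this completes the proof of Theorem \ref{thm: approximation}.

\section{Proof of the criterion}\label{sec: criterion}

\subsection{Necessity}
Suppose that $X$ embeds in $\brody^N$. Then $\mdim X\leq\mdim\brody^N<\infty$.
Let $F$ be the corresponding holomorphic map, and let $L=F^*\mathcal O(1)$.
We have $0\leq e_F\leq1$, and invariant measures have full support. So it is enough to exclude $e_F\equiv0$ and $e_F\equiv1$.

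In the first case the curves are constant, which contradicts freeness.
In the second case some curve has a representation with $\sum_j|f_j(z)|^2=e^{\pi|z|^2}$.
Polarizing gives $\sum_jf_j(z)\overline{f_j(z')}=e^{\pi z\overline{z'}}$.
This is impossible, because the kernel on the right has infinite rank (cf.\ Calabi \cite{Calabi}).

\subsection{Sufficiency}
\begin{proposition}\label{prop: existence}
If $L$ satisfies condition (ii) of Theorem \ref{thm: criterion}, then for some $N_0$ there is a holomorphic map
$F:X\to\CP^{N_0}$ with $F^*\mathcal O(1)\cong L$ and $e_F<1$.
\end{proposition}

This proposition finishes the proof of Theorem \ref{thm: criterion}. We have $\delta(F)=\min_\mu\deg_\mu L>0$.
Embed $\CP^{N_0}$ linearly in $\CP^N$, with $N$ so large that (\ref{eq: hypothesis}) holds.
Theorem \ref{thm: approximation} then gives a separating holomorphic map $F'$ so close to $F$ that $e_{F'}<1$.

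\begin{proof}[Proof of Proposition \ref{prop: existence}]
The invariant probability measures form a compact set, so all the degrees lie in $[2c,1-2c]$ for some $c>0$.
Let $\kappa>0$ be small. Below, $C$ depends only on $c$.

\emph{Step 1: slowly varying curvature.}
Let $B_0$ be the curvature of some connection, and let $\varrho$ be a smooth compactly supported probability density on $\C$. Set
\[ B(x):=\int B_0(x+Tz)\varrho(z)\,dz ,\]
where $dz$ denotes area. By the fundamental theorem of calculus, $B-B_0=\partial_1b_1+\partial_2b_2$ for some smooth real functions $b_1,b_2$.
So $B$ is the curvature of another unitary connection $\nabla$.
Weak limits of the averaging measures as $T\to\infty$ are invariant, so $c\leq B\leq1-c$ for large $T$.
The first and second derivatives of $B$ are $O(1/T)$.

Set $\nabla^\pm:=\nabla_1\pm i\nabla_2$. The sections killed by $\nabla^+$ are the holomorphic ones, and
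\begin{equation}\label{eq: Weitzenbock}
 -\nabla^+\nabla^-=\nabla^*\nabla+2\pi B .
\end{equation}

\emph{Step 2: peak sections.}
Let $\tau(x,z):L_{x+z}\to L_x$ be parallel transport along the segment.
Let $\vartheta$ be a cut-off function that equals $1$ on $\D_{\rho-1}$, is supported in $\D_\rho$, and has derivatives bounded independently of $\rho$. Set
\[ K(x,z):=\vartheta(z)\,e^{-\pi B(x+z)|z|^2/2}\,\tau(x,z). \]
We differentiate such kernels with respect to $x$, keeping the point $x+z$ fixed.

If the curvature is a constant $B$, then in the radial gauge
$\nabla^+=2\partial_{\bar z}+\pi Bz$ and $\nabla^-=2\partial_z-\pi B\bar z$.
The function $\gamma=e^{-\pi B|z|^2/2}$ then satisfies
\[ \nabla^+\gamma=0,\qquad\int|\gamma|^2=1/B,\qquad\int|\nabla^-\gamma|^2=4\pi .\]
In the radial gauge centred at $x+z$, our connection differs from this model by $O(1/T)$ in $C^1(\D_\rho)$.
We choose first $\rho$ and then $T$ large. Then, for all $x$,
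\begin{equation}\label{eq: peak}
 \begin{split}
 &\left|\int|K|^2dz-\frac1{B(x)}\right|<\kappa,\qquad \int|\nabla^-K|^2dz<4\pi+\kappa,\\
 &\int\left(|\nabla^+K|^2+|\nabla\nabla^+K|^2\right)dz<\kappa .
 \end{split}
\end{equation}

\emph{Step 3: reduction to finitely many sections.}
Fix a finite family of unit sections of $L$, defined on compact sets whose interiors cover $X$.
Let $\theta_0,\dots,\theta_{N_0}$ be a partition of unity with very small supports.
For each $i$, let $e_i$ be one of the fixed sections that is defined on $\supp\theta_i$.
Set $m_i(x):=\int_{\D_1}\theta_i(x+z)dz$, and let $\iota>0$.
For a continuous kernel $K'$ supported in $\{|z|\leq\rho\}$, define a section $\mathcal JK'$ of $L^{\oplus(N_0+1)}$ by
\[ (\mathcal JK')_i(x):=\int K'(x,z)\,\frac{\theta_ie_i}{\sqrt{m_i+\iota}}(x+z)\,dz .\]
The section $\mathcal JK$ is smooth, and $\mathcal J$ commutes with covariant differentiation.
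We claim that, for a fixed $K'$,
\begin{equation}\label{eq: isometry}
 |\mathcal JK'(x)|^2\longrightarrow\int|K'(x,z)|^2dz
\end{equation}
uniformly in $x$, when first the supports and then $\iota$ are taken small.

By freeness and compactness, the sets $\{z\in\D_{\rho+1}\mid\theta_i(x+z)>0\}$ have uniformly small diameter when the supports are small.
Let $\mu_i$ be the integral of $\theta_i(x+\cdot)$ over this set. At the points of the set that lie in $\D_\rho$ we have $m_i(x+z)=\mu_i$.
Also, $K'(x,z)e_i(x+z)$ has uniformly small oscillation on the set. Hence
\[ |(\mathcal JK')_i(x)|^2=\frac{\mu_i}{\mu_i+\iota}\left(\int|K'(x,z)|^2\theta_i(x+z)\,dz+o(1)\mu_i\right). \]
We have $\sum_i\mu_i=\pi(\rho+1)^2$. Replacing the factors $\mu_i/(\mu_i+\iota)$ by $1$ changes the sum over $i$ by $O((N_0+1)\iota)$.
This proves (\ref{eq: isometry}).

Apply (\ref{eq: isometry}) to the kernels in (\ref{eq: peak}). We obtain a smooth section $s':=\mathcal JK$ with
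\[ \left||s'|^2-1/B\right|<2\kappa,\qquad|\nabla^-s'|^2<4\pi+2\kappa,\qquad|\nabla^+s'|^2+|\nabla\nabla^+s'|^2<2\kappa .\]

\emph{Step 4: correction.}
By Proposition \ref{prop: estimate} there is a smooth section $\phi$ of $L^{\oplus(N_0+1)}$ with
\[ (\nabla^*\nabla+2\pi B)\phi=\nabla^+s',\qquad\|\phi\|_{C^2}\leq C\sqrt\kappa .\]
Here $C$ is independent of $N_0$. By (\ref{eq: Weitzenbock}), the section $s:=s'+\nabla^-\phi$ satisfies $\nabla^+s=0$. Moreover,
\[ |s|^2\geq1/B-C\sqrt\kappa,\qquad|\nabla^-s|^2\leq4\pi+C\sqrt\kappa .\]
So, for small $\kappa$, the map $F:=[s_0:\dots:s_{N_0}]$ is well defined and holomorphic, and $F^*\mathcal O(1)\cong L$. Finally,
\[ e_F=\frac{|s|^2|\nabla^-s|^2-|(\nabla^-s,s)|^2}{4\pi|s|^4}\leq\frac{|\nabla^-s|^2}{4\pi|s|^2}\leq B+C\sqrt\kappa<1 .\qedhere\]
\end{proof}

\appendix

\section{An $L^\infty$-estimate}\label{appendix}

The following is a version, for families of planes, of the estimates in \cite[Appendix A]{MT-ASD}.
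The $C^k$-norms are taken along the orbits, using $\nabla$.

\begin{proposition}\label{prop: estimate}
Suppose that the curvature $B$ of $(L,\nabla)$ satisfies $0<c\leq B\leq1$, and that its first and second derivatives are bounded by $1$.
For every smooth section $f$ of $L^{\oplus k}$ there is a smooth section $\phi$ with
\[ (\nabla^*\nabla+2\pi B)\phi=f,\qquad\|\phi\|_{C^2}\leq C\|f\|_{C^1}. \]
The constant $C$ depends only on $c$.
\end{proposition}

\begin{proof}
First let $k=1$, and work on one orbit. A solution satisfies
\[ \tfrac12\Delta|\phi|^2\geq2\pi c|\phi|^2-|f||\phi| .\]
The operator is positive, so the Dirichlet problem with zero boundary values is solvable on every disc.
By the maximum principle its solution satisfies $|\phi|\leq\|f\|_{C^0}/(2\pi c)$.
Interior elliptic estimates give a subsequence that converges, as the radius tends to infinity, to a solution on $\C$ with the same bound.

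Bounded solutions are unique. Indeed, let $f=0$ and $\omega:=\sqrt{4\pi c}$. For $\varepsilon>0$ the function
\[ v:=|\phi|^2-\varepsilon\left(\cosh(\omega\operatorname{Re}z)+\cosh(\omega\operatorname{Im}z)\right) \]
satisfies $\Delta v\geq\omega^2v$ and tends to $-\infty$ at infinity. Hence $v\leq0$, and letting $\varepsilon\to0$ gives $\phi=0$.

Schauder's estimate in the radial gauge on unit discs gives the $C^2$-bound.
If $x_i\to x$, then in the radial gauges the coefficients and the right-hand sides on the orbits of $x_i$ converge in $C^\infty_{loc}$.
By elliptic estimates and uniqueness, so do the solutions. Thus $\phi$ is a smooth section over $X$.

For general $k$, solve componentwise. Applying the estimate to $\sum_jv_jf_j$ for every unit vector $v\in\C^k$ shows that $C$ does not depend on $k$.
\end{proof}

\end{document}
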